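\documentclass[a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\field}{\mathfrak{k}}
\newcommand{\ki}{\mathfrak{k}_{\infty}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}[2]{\lVert #1\rVert_{C^{#2}}}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
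\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The exact rate for primitive rational points]{The exact rate of equidistribution of primitive rational points on expanding horospheres over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Luethi showed that the primitive rational points of denominator $y$ on a closed horosphere in a Hilbert modular surface, expanded by $y^{\alpha}$ with $0<\alpha<1$, equidistribute at a rate logarithmic in the norm of $y$. We prove a power saving over every number field and determine the best possible exponent. With $\beta=\min\{\alpha,1-\alpha\}$ it equals $\min\{(2-\Theta)\beta,\,1-(1+2\theta)\beta\}$, where $\Theta\le 1$ is the supremum of the real parts of the zeros of the Hecke $L$-functions of conductor one and $\theta\le 7/64$ is the Ramanujan exponent in level one. In mean square over $y$ the loss caused by $\theta$ is removed unconditionally.
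\end{abstract}
\maketitle

\section{Introduction}
The subject of this article is the speed at which primitive rational points on expanding closed horospheres equidistribute. We first recall what is known on the modular surface and then pass to number fields, where the results are stated.

\subsection{Motivation}
Write
\[
u_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(t)=\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and consider the points $\SL_2(\Z)u_{j/n}a(n^{\alpha})$ with $j$ coprime to $n$. For $\alpha=0$ and $\alpha=1$ they lie on a fixed closed horocycle, and for $0<\alpha<1$ they equidistribute as $n\to\infty$. This was announced in \cite{EMSS}. Einsiedler, Luethi and Shah \cite{ELS} proved it with an unspecified power saving in the hardest case $\alpha=\frac12$. In that case Jana \cite{Ja} obtained the error $n^{-1/2+\theta+\eps}$, where $\theta$ is an exponent towards the Ramanujan conjecture, and pointed out that this is sharp relative to progress on the conjecture. For functions on the modular surface, Burrin, Shapira and Yu \cite{BSY} obtained the error $n^{-\alpha}+n^{-1+(1+2\theta)\alpha+\eps}$. The first term comes from the full closed horocycle, whose true rate was linked to the Riemann hypothesis by Zagier \cite{Za}; see also \cite{Sa}.

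\subsection{Setup}
Let $\field$ be a number field of degree $d\ge1$ with ring of integers $\fo$, and let $\ki=\field\otimes\R=\prod_v\field_v$, where $v$ runs over the infinite places. For $t\in\ki^\times$ put $N(t)=\prod_v|t_v|^{[\field_v:\R]}$ and $|t|^\alpha=(|t_v|^\alpha)_v$. Let
\[
G=\SL_2(\ki),\qquad \Gamma=\SL_2(\fo),\qquad X=\Gamma\backslash G,
\]
and let $U=\{u_x;x\in\ki\}$ and $A=\{a(t);t\in\ki^\times\}$. We write $g\cdot f(x)=f(xg)$, and $E_f$ for the integral of $f$ against the invariant probability measure on $X$. For $y\in\fo\setminus\{0\}$ and $t\in\ki^\times$ let $\phi(y)=|(\fo/y\fo)^\times|$ and
\[
\mu_{y,t}(f)=\frac1{\phi(y)}\sum_{j\in(\fo/y\fo)^\times}f\big(\Gamma u_{j/y}a(t)\big),\qquad \mu_y^\alpha=\mu_{y,|y|^\alpha}.
\]
These measures have two familiar symmetries, cf.\ \cite{Lu}.

\begin{proposition}\label{prop:sym}
We have $\mu_{y,t}(f)=\mu_{y,y/t}(w\cdot f)$, and $\mu_{y,\eta t}=\mu_{y,t}$ for $\eta\in\fo^\times$.
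\end{proposition}

Indeed, if $jj'+by=-1$, then $\big(\begin{smallmatrix}j'&b\\y&-j\end{smallmatrix}\big)u_{j/y}a(t)=u_{j'/y}a(y/t)w$. The second claim follows from $u_xa(\eta)=a(\eta)u_{\eta^2x}$.

For $\field$ totally real of degree $d>1$, totally positive $y$ and fixed $\alpha\in(0,1)$, the main theorem of Luethi \cite{Lu} is the bound
\begin{equation}\label{eq:luethi}
|\mu_y^\alpha(f)-E_f|\ll\Big(\frac{(\log\log N(y))^d}{\log N(y)}\Big)^{1/2}\mathcal S(f)\qquad(f\in C_c^\infty(X)),
\end{equation}
where $\mathcal S$ is a weighted $L^2$-Sobolev norm. We know of no later improvement.

The true rate depends on two invariants of $\field$. A \emph{Hecke character of conductor one} is a unitary character $\chi$ of the group of fractional ideals for which $c\mapsto\chi(c\fo)$ extends continuously to $\ki^\times$. It may have infinite order. Let
\[
\Theta=\sup\{\re s\,;\,L(s,\chi)=0\text{ for some such }\chi\}\in[\tfrac12,1].
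\]
The Riemann hypothesis for these $L$-functions says that $\Theta=\frac12$.

Next, identify $\Gamma g$ with the $\fo$-module $\Lambda=\fo^2g$. For a prime ideal $\fp$ of norm $q$ define the Hecke operator $H_\fp f(\Lambda)=q^{-1}\sum f(\fp^{-1}\Lambda')$, where $\Lambda'$ runs over the submodules of $\Lambda$ with quotient isomorphic to $\fo/\fp^2$ or $(\fo/\fp)^2$. Let $\theta\ge0$ be the least number such that
\[
\lVert H_\fp\rVert\le q^{2\theta}+1+q^{-2\theta}\quad\text{on }L_0^2(X)=\{f\in L^2(X);E_f=0\}
\]
for all $\fp$. The Ramanujan conjecture for $X$ at the finite places says that $\theta=0$. It is known that $\theta\le\frac7{64}$, see Section~\ref{sec:hecke}.

Let $\cn f\ell$ be the maximum of $\lVert Df\rVert_\infty$ over the monomials $D$ of degree at most $\ell$ in a fixed basis of the Lie algebra of $G$. Let $C_b^\infty(X)$ be the space of smooth functions for which all these norms are finite. On $C_c^\infty(X)$ each of them is dominated by a Sobolev norm as in \eqref{eq:luethi}. Implicit constants may always depend on $\field$.

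\begin{theorem}\label{thm:main}
Let $\field$ be a number field, $\alpha\in(0,1)$, $\beta=\min\{\alpha,1-\alpha\}$ and
\[
\kappa(\alpha)=\min\big\{(2-\Theta)\beta,\ 1-(1+2\theta)\beta\big\}.
\]
\begin{enumerate}
\item For all $\eps>0$, $y\in\fo\setminus\{0\}$ and $f\in C_b^\infty(X)$,
\[
|\mu_y^\alpha(f)-E_f|\ll_\eps N(y)^{-\kappa(\alpha)+\eps}\cn f{4d+2},
\]
uniformly in $\alpha$.
\item For every $\kappa>\kappa(\alpha)$ there is $f\in C_c^\infty(X)$ such that $N(y)^{\kappa}|\mu_y^\alpha(f)-E_f|$ is unbounded, even if $y$ is restricted to totally positive integers.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
In the same notation the following hold.
\begin{enumerate}
\item Unconditionally,
\[
|\mu_y^\alpha(f)-E_f|\ll_\eps\big(N(y)^{-\beta}+N(y)^{-1+\frac{39}{32}\beta+\eps}\big)\cn f{4d+2}.
\]
Thus the rate is $N(y)^{-\beta}$ for $\beta<\frac{32}{71}$, and at least as good as $N(y)^{-\frac{25}{32}\beta+\eps}$ for all $\alpha$.
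\item No exponent larger than $\min\{\frac32\beta,1-\beta\}$ is valid for all $f\in C_c^\infty(X)$.
\item The bound $\mu_y^{1/2}(f)-E_f\ll_{f,\eps}N(y)^{-1/2+\eps}$ holds for all $f\in C_c^\infty(X)$ and $\eps>0$ if and only if $\theta=0$.
\item The bound $\mu_y^{2/5}(f)-E_f\ll_{f,\eps}N(y)^{-3/5+\eps}$ holds for all $f\in C_c^\infty(X)$ and $\eps>0$ if and only if both $\theta=0$ and $\Theta=\frac12$.
\end{enumerate}
\end{corollary}

One expects that $\kappa(\alpha)=\min\{\frac32\beta,1-\beta\}$ for all $\alpha$. We do not prove this: by (4) it is equivalent to the conjunction of the two conjectures above. For most denominators, however, the Ramanujan conjecture is not needed.

\begin{theorem}\label{thm:mean}
Let $Y\ge1$ and let $\mathcal Y\subseteq\fo$ be a set of pairwise non-associated elements with norms in $[Y,2Y]$. Then for all $\alpha\in(0,1)$ and $f\in C_b^\infty(X)$,
\[
\Big(\frac1Y\sum_{y\in\mathcal Y}|\mu_y^\alpha(f)-E_f|^2\Big)^{1/2}\ll_\eps Y^{-\min\{(2-\Theta)\beta,\,1-\beta\}+\eps}\cn f{4d+2}.
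\]
The minimum is at least $\beta$. In particular, for $\alpha=\frac12$ there is square root cancellation in mean square.
\end{theorem}

\begin{remark}
For $\field=\Q$, Theorem~\ref{thm:main}(1) essentially combines \cite{BSY,Ja} with \cite{Za,Sa}. The upper bounds for $d>1$ appear to be new, and so does the matching lower bound in the whole range of $\alpha$, even for $\Q$. The recent preprint \cite{OAI} gives $\Theta\le\frac78$ for $\field=\Q$. Inserting this yields $\kappa(\alpha)\ge\min\{\frac98\beta,1-\frac{39}{32}\beta\}$, which improves on \cite{BSY} for all $\beta<\frac{32}{71}$. The extension to number fields in \cite{Li} concerns characters of finite order, so it does not bound $\Theta$ when $d>1$. Our proofs use neither preprint.
\end{remark}

Here is an outline of the argument. Let $\nu_t$ be the $U$-invariant probability measure on $\Gamma Ua(t)$. The two terms in $\kappa(\alpha)$ belong to $\nu_t(f)-E_f$ and to $\mu_{y,t}(f)-\nu_t(f)$. For the first difference, Poisson summation shows that a certain weighted sum of horospherical averages decays like $N(t)^{-2}$, and removing the weights amounts to dividing by $L(s,\chi)$. The second difference is, by M\"obius inversion, a sum over the divisors $\fd$ of $y$. Each term is expressed through Hecke operators, and the critical ones have $N(\fd)\approx N(t)^2$. For the lower bound we separate the two effects by the choice of $y$. If $\alpha\neq\frac12$, no critical divisor contributes for $y=2^n$, so that only the horosphere is seen. If $y$ is a power of a fixed prime times a rational prime of suitable size, the spectrum of a single Hecke operator is seen.

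\subsection{Organization of the paper}
Section~\ref{sec:euclid} contains two Euclidean lemmas. Section~\ref{sec:general} introduces spaces of lattices and Hecke operators between them. The exact rate for closed horospheres is found in Section~\ref{sec:horo}, and rational points are compared with horospheres in Section~\ref{sec:rational}. The upper bounds are proved in Section~\ref{sec:primitive} and the lower bound in Section~\ref{sec:optimal}.

\section{Periodic functions and Fourier transforms of symbols}\label{sec:euclid}
The two lemmas of this section are standard and involve no arithmetic.

\begin{lemma}\label{lem:periodic}
Let $\psi\in C^\infty(\R^d)$ be periodic under a lattice which has a fundamental domain in the ball $B_R$ of radius $R$ about $0$. Let $\overline\psi$ be its mean value. Then for all $r\in\N$,
\[
|\psi(0)-\overline\psi|\ll_{r,d}R^r\max_{|\gamma|=r}\sup_{B_R}|\partial^\gamma\psi|.
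\]
\end{lemma}
\begin{proof}
We have $\lVert\psi-\overline\psi\rVert_\infty\le2R\lVert\nabla\psi\rVert_\infty$. The partial derivatives of $\psi$ are periodic with mean zero, so this inequality can be iterated.
\end{proof}

\begin{lemma}\label{lem:symbol}
Let $\Omega=\prod_{i=1}^r(\R^{n_i}\setminus\{0\})$. Suppose that $P\in C^\infty(\Omega)$ satisfies $|\partial^\gamma P(\xi)|\le M\prod_i\lVert\xi_i\rVert^{-|\gamma_i|}$ whenever $|\gamma_i|\le n_i+1$ for all $i$. Then the Fourier transform of the bounded function $P$ agrees on $\Omega$ with a continuous function, and
\[
|\widehat P(\xi)|\ll M\prod_i\lVert\xi_i\rVert^{-n_i}\qquad(\xi\in\Omega).
\]
\end{lemma}
\begin{proof}
Use a smooth dyadic partition of unity in each factor to write $P=\sum_RP_R$, where $R\in(2^\Z)^r$ and $P_R$ is supported where $\lVert\xi_i\rVert\asymp R_i$. The sum converges boundedly, hence as a tempered distribution. Integration by parts gives
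\[
|\widehat{P_R}(\xi)|\ll M\prod_iR_i^{n_i}(1+R_i\lVert\xi_i\rVert)^{-n_i-1}.
\]
The sum of these bounds converges locally uniformly on $\Omega$ and has the claimed size.
\end{proof}

\section{Notation and general results}\label{sec:general}
All ideals are non-zero. We write $\mob$, $\tau$ and $\phi$ for the M\"obius, divisor and totient functions on integral ideals, and $\fD$ for the different. We use freely that $\tau(\fn)\ll_\eps N(\fn)^\eps$, that $\phi(\fn)\gg_\eps N(\fn)^{1-\eps}$, and that there are $O(R)$ integral ideals of norm at most $R$. The value of $\eps$ may change from line to line. Note that $\cn{g\cdot f}\ell\ll\cn f\ell$ for $g$ in a compact set.

\subsection{Lattices}\label{sec:lattices}
Let $C$ be the set of all modules $t\fa\subseteq\ki$ with $t\in\ki^\times$ and $\fa$ a fractional ideal. It is an abelian Lie group under multiplication, in which $\ki^\times/\fo^\times$ is open and of finite index. Put $N(t\fa)=N(t)N(\fa)$. By Dirichlet's unit theorem the kernel $C^1$ of $N$ is compact, and $C=C^1\times\R_{>0}$. Hence every $\fl\in C$ is the dilate by $N(\fl)^{1/d}$ of a member of a fixed compact family of lattices in $\ki\cong\R^d$. This gives the following.

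\begin{lemma}\label{lem:shape}
Every $\fl\in C$ has a fundamental domain in a ball of radius $O(N(\fl)^{1/d})$ about $0$. It has $O(R^d/N(\fl))$ non-zero elements of length at most $R$.
\end{lemma}

By a \emph{lattice} in $\ki^2$ we mean a discrete cocompact $\fo$-submodule $\Lambda$. The determinants of pairs of its vectors generate a module $\det\Lambda\in C$. By the Steinitz theorem the lattices with determinant $\fl$ form the single orbit $X_\fl=(\fo\oplus\fl)G$, and $X_\fo=X$. We fix the Haar measure on $G$ which gives $X$ volume one, and use the induced measure on every $X_\fl$.

Suppose that $\Lambda$ meets $0\oplus\ki$ in $0\oplus\fl_2$ with $\fl_2\in C$. Then its projection to the first coordinate is some $\fl_1\in C$. As $\fl_1$ is projective, $\Lambda=(\fl_1\oplus\fl_2)u_x$ with $x$ unique modulo $\fl_1^{-1}\fl_2$. In particular the sublattices of $\fl_1\oplus\fl_2$ are, without repetition,
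\begin{equation}\label{eq:hermite}
(\fl_1'\oplus\fl_2')u_x,\qquad \fl_1'\subseteq\fl_1,\quad\fl_2'\subseteq\fl_2,\quad x\in(\fl_1')^{-1}\fl_2/(\fl_1')^{-1}\fl_2'.
\end{equation}

\subsection{A Sobolev inequality}
For smooth $F$ on $X_\fl$ let $\mathcal S_\ell(F)$ be the maximum of $\lVert DF\rVert_2$ over the monomials $D$ of degree at most $\ell$. On $X$ we have $\mathcal S_\ell(f)\le\cn f\ell$.

\begin{lemma}\label{lem:sobolev}
For $\fl_1,\fl_2\in C$ and smooth $F$ on $X_{\fl_1\fl_2}$,
\[
|F(\fl_1\oplus\fl_2)|\ll\big(N(\fl_1\fl_2^{-1})^{1/2}+N(\fl_1^{-1}\fl_2)^{1/2}\big)\mathcal S_{2d}(F).
\]
\end{lemma}
\begin{proof}
Let $\Lambda=\fl_1\oplus\fl_2$ and fix a compact neighbourhood $B$ of the identity in $G$. Since $2d>\frac12\dim G$, the Sobolev inequality on $B$ gives
\[
|F(\Lambda)|^2\ll\sum_{\deg D\le2d}\int_B|DF(\Lambda g)|^2\,dg\ll|\mathrm{Stab}(\Lambda)\cap BB^{-1}|\,\mathcal S_{2d}(F)^2.
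\]
An element of the stabilizer has diagonal entries in $\fo$ and off-diagonal entries in $\fl_1^{-1}\fl_2$ and $\fl_1\fl_2^{-1}$. By Lemma~\ref{lem:shape} the number of those in $BB^{-1}$ is $\ll(1+N(\fl_1\fl_2^{-1}))(1+N(\fl_1^{-1}\fl_2))$.
\end{proof}

\subsection{Hecke operators}\label{sec:hecke}
For a function $F$ on lattices and an integral ideal $\fn$ let
\[
T_\fn F(\Lambda)=N(\fn)^{-1/2}\sum_{\substack{\Lambda'\subseteq\Lambda\\ \det\Lambda'=\fn\det\Lambda}}F(\Lambda'),\qquad Z_\fn F(\Lambda)=F(\fn\Lambda).
\]
Thus $T_\fn$ takes functions on $X_\fl$ to functions on $X_{\fl\fn^{-1}}$. These operators commute with $G$ and with each other, and $T_\fn$ is multiplicative in $\fn$. For a prime $\fp$ of norm $q$ we have the usual recursion $T_\fp T_{\fp^m}=T_{\fp^{m+1}}+Z_\fp T_{\fp^{m-1}}$.

The operator $Z_\fp$ is unitary. The adjoint of $T_\fp$ is the corresponding sum over superlattices, so $T_\fp^*=Z_\fp^{-1}T_\fp$. Since $H_\fp=Z_\fp^{-1}T_{\fp^2}$, we get $H_\fp+1=T_\fp^*T_\fp\ge0$. Let $\lambda_\fp$ be the non-negative square root of this operator on $L_0^2(X)$. Then $\theta$ is the least non-negative number with $\lVert\lambda_\fp\rVert\le q^\theta+q^{-\theta}$ for all $\fp$.

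Define polynomials by $Q_m(z+z^{-1})=z^m+z^{m-2}+\dots+z^{-m}$. They satisfy $xQ_m=Q_{m+1}+Q_{m-1}$. Comparing the two recursions, we find on $L_0^2(X)$ that
\begin{equation}\label{eq:cheb}
T_\fn^*T_\fn=\prod_{\fp^m\parallel\fn}Q_m(\lambda_\fp)^2,\qquad Z_\fp^{-m/2}T_{\fp^m}=Q_m(\lambda_\fp)\quad(m\text{ even}).
\end{equation}
As $|Q_m|\le(m+1)q^{m\theta}$ on $[0,q^\theta+q^{-\theta}]$, it follows that
\begin{equation}\label{eq:heckenorm}
\mathcal S_\ell(T_\fn f)\le\tau(\fn)N(\fn)^\theta\mathcal S_\ell(f)\qquad(f\in C_b^\infty(X),\ E_f=0).
\end{equation}

We recall why $\theta\le\frac7{64}$. By strong approximation, $L^2(X)$ is the space of $\SL_2(\widehat\fo)$-fixed vectors in $L^2(\SL_2(\field)\backslash\SL_2(\mathbb A_\field))$. The complement of the constants consists of the continuous spectrum, which is tempered, and of cuspidal representations. Each of the latter occurs in the restriction of a unitary cuspidal representation of $\GL_2(\mathbb A_\field)$, see \cite{LL}. Its component at $\fp$ is a unitary twist of an unramified representation. By \cite{KS} for $\Q$ and \cite[Thm.~1]{BB} in general, the Satake parameters of this representation have absolute value between $q^{-7/64}$ and $q^{7/64}$.

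\section{Hecke characters and closed horospheres}\label{sec:horo}
In this section we show that the exact exponent for $\nu_t$ is $2-\Theta$. For $\field=\Q$ this goes back to \cite{Za,Sa}. Estala-Arias \cite{EA15} treated the cusp cross sections of Hilbert modular orbifolds. These are averages of horospheres over a torus, and only the Dedekind zeta function appears. A single horosphere sees all characters of conductor one.

\subsection{The upper bound}
For $\fl\in C$ let $\nu_\fl(f)$ be the mean of $f((\fl^{-1}\oplus\fl)u_x)$ over $x\in\ki/\fl^2$. Then $\nu_{t\fo}=\nu_t$ and $\nu_{t\fl}(f)=\nu_\fl(a(t)\cdot f)$. For bounded $f$ define $\rho_f$ by the first of the following formulas; the second is its M\"obius inverse:
\begin{equation}\label{eq:rho}
\rho_f(\fl)=\sum_{\fa\subseteq\fo}\frac{\nu_{\fl\fa^{-1}}(f)}{N(\fa)^2},\qquad \nu_\fl(f)=\sum_{\fa\subseteq\fo}\frac{\mob(\fa)}{N(\fa)^2}\rho_f(\fl\fa^{-1}).
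\end{equation}
The next lemma is a dual form of the classical proof of the functional equation of Eisenstein series by Poisson summation.

\begin{lemma}\label{lem:rho}
If $f\in C_b^\infty(X)$ and $E_f=0$, then $|\rho_f(\fl)|\ll\min\{1,N(\fl)^{-2}\}\cn f{3d}$.
\end{lemma}
\begin{proof}
Clearly $|\rho_f|\le\zeta_\field(2)\lVert f\rVert_\infty$. Let $\Omega=\prod_v(\field_v^2\setminus\{0\})\cong U\backslash G$, and for $\xi\in\Omega$ choose $g_\xi\in G$ with $(0,1)g_\xi=\xi$. For a fractional ideal $\fb$ put $P_{\fb,f}(\xi)=\rho_{g_\xi\cdot f}(\fb)$. This does not depend on the choice of $g_\xi$, and $P_{\fb,f}(\xi g)=P_{\fb,g\cdot f}(\xi)$. Hence the derivative of $P_{\fb,f}$ along the linear vector field attached to an element $D$ of the Lie algebra is $P_{\fb,Df}$. These vector fields span the tangent spaces of each factor of $\Omega$ and are invariant under dilations of that factor. Therefore
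\begin{equation}\label{eq:symbol}
|\partial^\gamma P_{\fb,f}(\xi)|\ll_\gamma\cn f{|\gamma|}\prod_v\lVert\xi_v\rVert^{-|\gamma_v|}.
\end{equation}

Let $\Lambda\in X$. Say that a non-zero $\xi\in\field\Lambda$ has type $\fc$ if $\Lambda\cap\field\xi=\fc\xi$. By Section~\ref{sec:lattices}, the pairs $(\Lambda,\xi)$ of type $\fc$ form the $G$-orbit of $(\fc^{-1}\oplus\fc,(0,1))$, whose stabilizer is $\{u_x;x\in\fc^2\}$. Moreover, $\xi\in\fb^{-1}\Lambda$ if and only if $\fc=\fb\fa^{-1}$ with $\fa$ integral. Unfolding gives, for every Schwartz function $\Phi$ on $\ki^2$,
\begin{align*}
\int_Xf(\Lambda)\sum_{0\ne\xi\in\fb^{-1}\Lambda}\Phi(\xi)\,d\Lambda&=c_0\sum_{\fa\subseteq\fo}N(\fb\fa^{-1})^2\int_\Omega\Phi(\xi)\nu_{\fb\fa^{-1}}(g_\xi\cdot f)\,d\xi\\
&=c_0N(\fb)^2\int_\Omega\Phi(\xi)P_{\fb,f}(\xi)\,d\xi,
\end{align*}
where $c_0>0$ depends only on $\field$. The same computation with $|f|$ and $|\Phi|$ shows absolute convergence.

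We take Fourier transforms with respect to the pairing $\Tr\det(\xi,\xi')$, which is a direct sum over the places. The dual of $\fb^{-1}\Lambda$ is $\fb\fD^{-1}\Lambda$, and the covolumes do not depend on $\Lambda\in X$. Apply Poisson summation to the inner sum. The terms with $\xi=0$ are constant in $\Lambda$ and integrate to zero, because $E_f=0$. It follows that, as a tempered distribution, $P_{\fb,f}$ is the Fourier transform of $P_{\fD\fb^{-1},f}$ times a constant depending only on $\fb$. Now \eqref{eq:symbol} and Lemma~\ref{lem:symbol}, with $n_v=2[\field_v:\R]$, give
\[
|\rho_f(t\fb)|=|P_{\fb,f}((0,t))|\ll_\fb N(t)^{-2}\cn f{3d}.
\]
Letting $\fb$ run over representatives of the class group proves the lemma.
\end{proof}

\begin{proposition}\label{prop:horo}
For $f\in C_b^\infty(X)$ and $N(t)\ge1$,
\[
|\nu_t(f)-E_f|\ll_\eps\min\{N(t)^{-1},N(t)^{\Theta-2+\eps}\}\cn f{4d+2}.
\]
\end{proposition}
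\begin{proof}
We may assume that $E_f=0$ and $\eps<\frac12$. By \eqref{eq:rho} and Lemma~\ref{lem:rho},
\[
|\nu_t(f)|\ll\cn f{3d}\sum_\fa\min\{N(\fa)^{-2},N(t)^{-2}\}\ll N(t)^{-1}\cn f{3d}.
\]

For the second bound let $\chi$ run over the characters of $C$ which are trivial on $\R_{>0}$. Up to twists by imaginary powers of $N$, their restrictions to ideals are the Hecke characters of conductor one. Let $\lVert\chi\rVert$ be the norm of the differential of $\chi$. These differentials form a lattice of rank $d-1$, and each of them occurs for a bounded number of $\chi$. By Lemma~\ref{lem:rho}, the function
\[
\widetilde\rho_f(s,\chi)=\int_C\rho_f(\fl)\chi(\fl)N(\fl)^{2-s}\,d\fl
\]
is holomorphic for $0<\re s<2$. The invariant derivatives of $\rho_f$ on $C$ have the form $\rho_{Df}$ with $D$ in the Lie algebra of $A$. Integrating by parts $d+2$ times therefore gives
\[
|\widetilde\rho_f(s,\chi)|\ll(2+|s|+\lVert\chi\rVert)^{-d-2}\cn f{4d+2}\qquad(\tfrac12\le\re s\le\tfrac32).
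\]
With a suitable normalization of $d\fl$, Fourier inversion on $C$ and \eqref{eq:rho} yield
\begin{equation}\label{eq:mellin}
\nu_\fl(f)=\sum_\chi\frac{\overline{\chi(\fl)}}{2\pi i}\int_{\re s=3/2}\frac{\widetilde\rho_f(s,\chi)}{L(s,\chi)}N(\fl)^{s-2}\,ds.
\end{equation}

We claim that $L(s,\chi)^{-1}\ll_\eps2+|s|+\lVert\chi\rVert$ for $\Theta+\eps\le\re s\le\frac32$. This is Littlewood's argument \cite[Thm.~14.2]{Ti}. Let $b=\operatorname{Im}s$ and $M=3+|b|+\lVert\chi\rVert$. The case $\chi=1$, $|b|\le2$ follows by compactness. Otherwise $L(\cdot,\chi)$ is holomorphic and zero-free on the open disc of radius $2-\Theta$ about $2+ib$, and it is $M^{O(1)}$ there by the convexity bound. By Borel--Carath\'eodory, $\log L\ll_\eps\log M$ on the concentric disc of radius $2-\Theta-\eps/2$. On the disc of radius $\frac12$ we have $\log L\ll1$. The three circles theorem gives $\log L\ll_\eps(\log M)^{1-\delta}$ on the disc of radius $2-\Theta-\eps$, with $\delta=\delta(\eps)>0$. This proves the claim.

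We may now move the contour in \eqref{eq:mellin} to $\re s=\Theta+\eps$. Since $\sum_\chi\int_\R(2+|b|+\lVert\chi\rVert)^{-d-1}db$ converges, the proposition follows.
\end{proof}

\subsection{The converse}
We test against incomplete Eisenstein series. This leads to smoothed sums of the totient function, as in \cite{Ve,EA19}.

\begin{proposition}\label{prop:horoconverse}
Let $\sigma\in\R$. Suppose that $\nu_t(f)-E_f\ll_fN(t)^{\sigma-2}$ for all $f\in C_c^\infty(X)$ and all $t$ with $N(t)\ge1$. Then $\sigma\ge\Theta$.
\end{proposition}
\begin{proof}
Let $\fb$ be a fractional ideal and $W\in C_c^\infty(\ki^\times)$. Choose $W'\in C_c^\infty(\ki)$ whose integral is the covolume of $\fo$. Put $\Psi(x_1,x_2)=W(x_1)W'(x_2)$ and
\[
f(\Gamma g)=\sum_{\substack{(c,e)\in\field^2\\ c\fo+e\fo=\fb}}\Psi\big((c,e)g\big).
\]
The sum runs over the vectors of type $\fb^{-1}$, and $\Psi$ has compact support in $\Omega$. So $f$ is supported on the compact union of the sets $(\fb\oplus\fb^{-1})Ug_\xi$ with $\xi\in\operatorname{supp}\Psi$, and $f\in C_c^\infty(X)$.

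We have $(c,e)u_xa(t)=(c/t,(cx+e)t)$. For a given non-zero $c\in\fb$ there are $\phi(c\fb^{-1})$ admissible classes $e$ modulo $c\fo$. Hence
\[
\nu_t(f)=\sum_{0\ne c\in\fb}\frac{\phi(c\fb^{-1})}{N(ct)}W(c/t),
\]
which vanishes if $N(t)$ is small. For $\chi$ as in the preceding proof and $\re s>2$ we obtain
\[
\int_{\ki^\times/\fo^\times}\nu_t(f)\chi(t\fo)N(t)^{2-s}\,d^\times t=\widetilde W(s)\frac{\chi(\fb)}{N(\fb)^s}\sum_{\substack{\fn\subseteq\fo\\ \fb\fn\text{ principal}}}\frac{\phi(\fn)\chi(\fn)}{N(\fn)^s},
\]
where $\widetilde W(s)=\int W(x)\overline{\chi(x\fo)}N(x)^{s-1}d^\times x$. By hypothesis the left side continues holomorphically to $\re s>\sigma$, $s\ne2$. The function $\widetilde W$ is entire, and by the choice of $W$ it can be made non-zero at any given point. Summing over the ideal classes, we conclude that
\[
\sum_\fn\frac{\phi(\fn)\chi(\fn)}{N(\fn)^s}=\frac{L(s-1,\chi)}{L(s,\chi)}
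\]
is holomorphic for $\re s>\sigma$, $s\ne2$.

Suppose that $\sigma<\Theta$. If $\Theta>\frac12$, choose a zero $s_0$ of some $L(s,\chi)$ with $\max\{\sigma,\frac12\}<\re s_0<1$. If $\Theta=\frac12$, take $\chi=1$ and a non-trivial zero $s_0$ of $\zeta_\field$. By the functional equation \cite[Ch.~VII, \S8]{Ne}, a zero of $L(s,\chi)$ in $\re s<0$ has real part in $\frac12\Z$, and in $\Z$ if $\chi=1$. In both cases $L(s_0-1,\chi)\ne0$, so the quotient has a pole at $s_0$. This is a contradiction.
\end{proof}

\section{Rational points}\label{sec:rational}
For an integral ideal $\fd$, not necessarily principal, let
\[
R_{\fd,t}(f)=\frac1{N(\fd)}\sum_{x\in\fd^{-1}/\fo}f\big(\Gamma u_xa(t)\big),\qquad \Delta_{\fd,t}(f)=N(\fd)\big(R_{\fd,t}(f)-\nu_t(f)\big).
\]
Note that $\Delta_{\fd,t}$ vanishes on constants. We estimate it through the norms of Hecke operators, as is done for Hecke points in \cite{COU}.

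\begin{proposition}\label{prop:rational}
For $f\in C_b^\infty(X)$, $N(t)\ge1$, all $\fd$ and all $k\in\N$,
\begin{align}
|\Delta_{\fd,t}(f)|&\ll_kN(\fd)\big(N(t)^2/N(\fd)\big)^k\cn f{kd},\label{eq:rapid}\\
|\Delta_{\fd,t}(f)|&\ll_\eps N(t)^{1+2\theta+\eps}\cn f{4d+2}.\label{eq:delta}
\end{align}
\end{proposition}
\begin{proof}
We may assume that $E_f=0$. Since $a(t)u_x=u_{x/t^2}a(t)$, the function $\psi(x)=R_{\fd,t}(u_x\cdot f)$ is periodic under $t^2\fd^{-1}$ and has mean $\nu_t(f)$. Its derivatives of order $r$ have the form $R_{\fd,t}(u_x\cdot Df)$ with $D$ of degree $r$. So \eqref{eq:rapid} follows from Lemmas~\ref{lem:periodic} and~\ref{lem:shape}.

By \eqref{eq:hermite}, a sublattice of $\fo\oplus\fd^{-1}$ with determinant $\fo$ projects in the first coordinate onto a divisor $\fa$ of $\fd$. Those with $\fa=\fo$ are the lattices $\fo^2u_x$ with $x\in\fd^{-1}/\fo$. Those with $\fe\mid\fa$ are the ones contained in $\fe\oplus\fd^{-1}$. Detecting the condition $\fa=\fo$ with the M\"obius function, we get
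\[
N(\fd)R_{\fd,t}(f)=\sum_{\fe\mid\fd}\mob(\fe)N(\fd\fe^{-1})^{1/2}\,(T_{\fd\fe^{-1}}f)(t^{-1}\fe\oplus t\fd^{-1}).
\]
By Lemma~\ref{lem:sobolev} and \eqref{eq:heckenorm}, the term belonging to $\fe$ is
\[
\ll N(\fd)^{\theta+\eps}\Big(\frac{N(\fd)}{N(t)}+\frac{N(t)}{N(\fe)}\Big)\cn f{2d}.
\]
Therefore
\begin{equation}\label{eq:R}
N(\fd)|R_{\fd,t}(f)|\ll N(\fd)^{\theta+\eps}\Big(\frac{N(\fd)}{N(t)}+N(t)\Big)\cn f{2d}.
\end{equation}
If $N(\fd)\le N(t)^2$, then \eqref{eq:R} and Proposition~\ref{prop:horo} give \eqref{eq:delta}.

If $N(\fd)>N(t)^2$, apply Lemma~\ref{lem:periodic} to $\psi$ with $r=2d$. The radius is now $O(1)$, so we may estimate the derivatives of $\psi$ by applying \eqref{eq:R} to the mean zero functions $u_x\cdot Df$ with $x$ bounded. This gives
\[
|\Delta_{\fd,t}(f)|\ll\Big(\frac{N(t)^2}{N(\fd)}\Big)^2\frac{N(\fd)^{1+\theta+\eps}}{N(t)}\cn f{4d}\le N(t)^{1+2\theta+2\eps}\cn f{4d}.\qedhere
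\]
\end{proof}

On average over $\fd$, Parseval's identity replaces the Ramanujan conjecture.

\begin{proposition}\label{prop:parseval}
Let $B\subseteq\ki^\times$ be compact and let $t\ge1$ be a real scalar. Then
\[
\sum_\fd\frac1{N(\fd)}\sup_{b\in B}|\Delta_{\fd,tb}(f)|^2\ll_{B,\eps}N(t)^{2+\eps}\cn f{2d+1}^2.
\]
\end{proposition}
\begin{proof}
Expand $f(\Gamma u_xa(t))=\sum_{m\in\fD^{-1}}c(m)e^{2\pi i\Tr(mx)}$ and put $\omega(m)=1+\lVert m\rVert/t^2$. Parseval's identity, applied to the derivatives in $x$, gives
\[
\sum_m\omega(m)^{2d+2}|c(m)|^2\ll\cn f{d+1}^2.
\]
We have $\Delta_{\fd,t}(f)=N(\fd)\sum c(m)$, summed over the non-zero $m\in\fd\fD^{-1}$. By Lemma~\ref{lem:shape}, the sum of $\omega(m)^{-d-1}$ over these $m$ is $O(N(t)^2/N(\fd))$. Using Cauchy--Schwarz and then summing over $\fd$, we obtain
\begin{align*}
\sum_\fd\frac{|\Delta_{\fd,t}(f)|^2}{N(\fd)}&\ll N(t)^2\sum_{m\ne0}\tau(m\fD)\omega(m)^{d+1}|c(m)|^2\\
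&\ll N(t)^{2+\eps}\cn f{d+1}^2,
\end{align*}
because $\tau(m\fD)\ll N(t)^\eps\omega(m)$. Finally, $\Delta_{\fd,tb}(f)=\Delta_{\fd,t}(a(b)\cdot f)$. The Sobolev inequality on a compact neighbourhood $B'$ of $B$ gives
\[
\sup_{b\in B}|\Delta_{\fd,tb}(f)|^2\ll\sum_{\deg D\le d}\int_{B'}|\Delta_{\fd,t}(a(b)\cdot Df)|^2\,d^\times b,
\]
and we apply the previous estimate to the functions $a(b)\cdot Df$.
\end{proof}

\section{Primitive rational points on expanding horospheres}\label{sec:primitive}
The classes $j/y$ with $j\in(\fo/y\fo)^\times$ are the elements of $\field/\fo$ whose annihilator is exactly $y\fo$. Also $\phi(y)=\sum_{\fd\mid y}\mob(y\fd^{-1})N(\fd)$. Hence M\"obius inversion gives
\begin{equation}\label{eq:moebius}
\mu_{y,t}(f)-\nu_t(f)=\frac1{\phi(y)}\sum_{\fd\mid y}\mob(y\fd^{-1})\Delta_{\fd,t}(f).
\end{equation}
We obtain a bound for an arbitrary diagonal element $a(t)$.

\begin{proposition}\label{prop:general}
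Suppose that $M=\min\{N(t),N(y/t)\}\ge1$. Then for $f\in C_b^\infty(X)$,
\[
|\mu_{y,t}(f)-E_f|\ll_\eps\big(\min\{M^{-1},M^{\Theta-2+\eps}\}+N(y)^{-1+\eps}M^{1+2\theta}\big)\cn f{4d+2}.
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:sym} we may assume that $M=N(t)\le N(y)^{1/2}$. Insert \eqref{eq:delta} into \eqref{eq:moebius} and use Proposition~\ref{prop:horo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:main}(1)]
Take $t=|y|^\alpha$ in Proposition~\ref{prop:general}, so that $M=N(y)^\beta$. For the corollary use $\theta\le\frac7{64}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $t=Y^{\beta/d}$. Put $f'=f$ if $\alpha\le\frac12$ and $f'=w\cdot f$ otherwise. By Proposition~\ref{prop:sym} and Dirichlet's unit theorem, there is a compact set $B\subseteq\ki^\times$, depending only on $\field$, such that for $y\in\mathcal Y$ we have $\mu_y^\alpha(f)=\mu_{y,tb_y}(f')$ with $b_y\in B$ and $N(tb_y)=N(y)^\beta$. An ideal $\fd$ divides $O(Y/N(\fd))$ elements of $\mathcal Y$. So \eqref{eq:moebius}, Cauchy--Schwarz and Proposition~\ref{prop:parseval} give
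\begin{align*}
\sum_{y\in\mathcal Y}|\mu_{y,tb_y}(f')-\nu_{tb_y}(f')|^2&\ll Y^{-2+\eps}\sum_\fd\frac Y{N(\fd)}\sup_{b\in B}|\Delta_{\fd,tb}(f')|^2\\
&\ll Y^{-1+2\beta+\eps}\cn f{2d+1}^2.
\end{align*}
Divide by $Y$ and apply Proposition~\ref{prop:horo} to $\nu_{tb_y}(f')-E_f$.
\end{proof}

\section{Optimality of the exponent}\label{sec:optimal}
We will use the following consequence of the Banach--Steinhaus theorem, applied to the Fr\'echet space of smooth functions supported in a given compact set.
\begin{itemize}
\item[(BS)] If a family of distributions on $X$ is bounded on every $f\in C_c^\infty(X)$, then for each such $f$ and each compact $B\subseteq G$ it is uniformly bounded on $\{g\cdot f;g\in B\}$.
\end{itemize}

\subsection{Eigenvectors of Hecke operators}
If $\theta=0$, the lower bound comes from the existence of a cusp form of level one. For totally real fields one can take a holomorphic Hilbert cusp form of large weight. In general we use the construction of Lindenstrauss and Venkatesh \cite{LV}, which we carry out in our setting.

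\begin{lemma}\label{lem:cusp}
If $\fp=\varpi\fo$ is a principal prime ideal, then $\lambda_\fp$ has an eigenvector in $L_0^2(X)$.
\end{lemma}
\begin{proof}
Let $q=N(\fp)$. For $\Lambda=\fl^{-1}\oplus\fl$, the list \eqref{eq:hermite} gives
\begin{equation}\label{eq:H}
H_\fp f(\Lambda g)=q^{-1}\sum_{i=-1}^1\ \sum_{x\in\fl^2\fp^{i-1}/\fl^2\fp^{2i}}f\big(\Lambda a(\varpi^i)u_xg\big).
\end{equation}
Put $c_f(\fl)=N(\fl)\nu_\fl(f)$. Averaging \eqref{eq:H} over $U$ shows that
\begin{equation}\label{eq:cH}
c_{(H_\fp-1)f}(\fl)=c_f(\varpi\fl)+c_f(\varpi^{-1}\fl).
\end{equation}
In particular $H_\fp$ preserves the cuspidal subspace of $L_0^2(X)$, which is defined by the vanishing of all $\nu_\fl(g\cdot f)$. On this subspace the convolutions $\varphi\star f=\int\varphi(g)\,g\cdot f\,dg$ with $\varphi\in C_c^\infty(G)$ are compact operators \cite[Ch.~I]{HC}, and they commute with $H_\fp$. If the subspace is non-zero, one of them is self-adjoint and non-zero, so it has a finite-dimensional eigenspace, which $H_\fp$ preserves. Thus it suffices to construct a non-zero cuspidal function.

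Let $K$ be the standard maximal compact subgroup of $G$ and $r$ the number of infinite places. A $K$-invariant $f\in C_c^\infty(X)$ is cuspidal if $c_f=0$. Let $z\in\R^r$ act on $C$ through multiplication by $(e^{z_v})_v$. For $K$-invariant $f$, the right side of \eqref{eq:cH} is $(\delta_z+\delta_{-z})*c_f$ with $z=(\log|\varpi_v|)_v$. For bi-$K$-invariant $\varphi$, the Iwasawa decomposition gives $c_{\varphi\star f}=\mathcal A\varphi*c_f$, where $\mathcal A$ is the Abel transform. By the Paley--Wiener theorem \cite[Ch.~IV, \S7]{He}, $\mathcal A$ is a bijection onto the functions in $C_c^\infty(\R^r)$ which are invariant under the sign changes $\{\pm1\}^r$, and the support of $\varphi$ is bounded in terms of that of $\mathcal A\varphi$.

Let $n=2^r$ and expand, with convolution as the product,
\[
\prod_{\sigma\in\{\pm1\}^r}(\mathsf x-\delta_{\sigma z}-\delta_{-\sigma z})=\sum_{i=0}^np_i\mathsf x^i.
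\]
The measures $p_i$ are finitely supported and invariant under sign changes, and $p_n=\delta_0$. Given a bi-$K$-invariant $\varphi$ supported in a fixed compact neighbourhood of $K$, define $\varphi_i$ by $\mathcal A\varphi_i=p_i*\mathcal A\varphi$. Then $\varphi_n=\varphi$, and the supports of the $\varphi_i$ lie in a fixed compact set. For every $K$-invariant $f\in C_c^\infty(X)$ the function
\[
F=\sum_{i=0}^n\varphi_i\star(H_\fp-1)^if
\]
is cuspidal, because $\delta_z+\delta_{-z}$ is a root of the polynomial.

It remains to make $F$ non-zero. For small $\delta$, the quotient of $\{u_xa(t)k\,;\,t\in\R_{>0}^r,\ N(t)<\delta,\ k\in K\}$ by $\Gamma\cap UA$ embeds in $X$. Define $f$ on this region by
\[
f(\Gamma u_xa(t)k)=\sum_{\eta\in\fo^\times}e^{2\pi i\Tr(\eta^2x)}h(t/|\eta|)
\]
and by zero elsewhere. Here $h\in C_c^\infty(\R_{>0}^r)$ is non-negative and non-zero, and $N$ is so small on its support that all the operations defining $F$ stay within the region. Then choose $\varphi$ so concentrated near $K$ that $\varphi\star f\ne0$.

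The frequencies in the Fourier expansion of $f$ in $x$ are units, and convolutions do not create new frequencies. The term $i=-1$ in \eqref{eq:H} multiplies frequencies by $\varpi^2$. The other two terms multiply them by $1$ and by $\varpi^{-2}$, or remove them. Hence the part of $F(\Gamma g)$ with frequencies in $\varpi^{2n}\fo^\times$ is $q^{-n}(\varphi\star f)(\Gamma a(\varpi^{-n})g)$, which is not identically zero.
\end{proof}

\subsection{Prime power denominators}
\begin{proposition}\label{prop:heckeconverse}
Let $\vartheta\in\R$. Suppose that for every generator $\varpi$ of a positive power of a prime ideal and every $f\in C_c^\infty(X)$,
\begin{equation}\label{eq:hyp}
\mu_{\varpi^{2n},\varpi^n}(f)-E_f\ll_{f,\varpi}N(\varpi^n)^{-1+2\vartheta}\qquad(n\in\N).
\end{equation}
Then $\vartheta\ge\theta$.
\end{proposition}
\begin{proof}
Let $\fp$ be a prime of norm $q$, let $\varpi\fo=\fp^h$ and put $m=2nh$. The sublattices $\Lambda'\subseteq\fo^2$ with quotient $\fo/\fp^m$ correspond to the points of $\mathbb P^1(\fo/\fp^m)$. We have
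\[
\fo^2u_{j/\varpi^{2n}}a(\varpi^n)=\varpi^{-n}\big(\fo(1,j)+\fp^m\fo^2\big).
\]
So $\mu_{\varpi^{2n},\varpi^n}$ is the uniform measure on the lattices $\varpi^{-n}\Lambda'$ for which the reduction of $\Lambda'$ in $\mathbb P^1(\fo/\fp)$ differs from $[1:0]$ and $[0:1]$. Fix representatives $\gamma\in\Gamma$ for $\SL_2(\fo/\fp)$. This group is transitive on $\mathbb P^1(\fo/\fp)$. Hence the mean of $\mu_{\varpi^{2n},\varpi^n}((\gamma g)\cdot f)$ over $\gamma$ is the mean of $f(\varpi^{-n}\Lambda'g)$ over all $q^{m-1}(q+1)$ lattices $\Lambda'$.

The sublattices of determinant $\fp^m$ with non-cyclic quotient are the lattices $\fp\Lambda''$ with $\Lambda''\subseteq\fo^2$ of determinant $\fp^{m-2}$. For $E_f=0$, it follows from \eqref{eq:cheb} that the mean above equals
\[
\frac{q^{-m/2}}{1+q^{-1}}\big(B_m(\lambda_\fp)f\big)(\Gamma g),\qquad B_m=Q_m-q^{-1}Q_{m-2}.
\]
Since $N(\varpi^n)=q^{m/2}$, the hypothesis and (BS) show that $B_m(\lambda_\fp)f\ll q^{m\vartheta}$ uniformly on the support of $f$. Let $\varsigma_f$ be the spectral measure of $f$ for $\lambda_\fp$. Pairing with $f$, we get
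\begin{equation}\label{eq:moments}
\int B_m\,d\varsigma_f\ll_{f,\varpi}q^{m\vartheta}\qquad(m\in2h\N)
\end{equation}
for all $f\in C_c^\infty(X)$ with $E_f=0$. These functions are dense in $L_0^2(X)$. Suppose now that $\vartheta<\theta$.

If $\theta>0$, choose $\theta'$ with $\max\{0,\vartheta\}<\theta'<\theta$. There are $\fp$ and $f$ such that $\varsigma_f$ gives mass $c>0$ to $[q^{\theta'}+q^{-\theta'},\infty)$. On $[0,2]$ we have $|B_m|\le2(m+1)$. For $z\ge1$ we have
\[
B_m(z+z^{-1})\ge(Q_m-Q_{m-2})(z+z^{-1})=z^m+z^{-m}.
\]
Thus $\int B_m\,d\varsigma_f\ge cq^{m\theta'}-O(m)$, contradicting \eqref{eq:moments}.

If $\theta=0$, choose $\fp$ principal and $h=1$; every ideal class contains prime ideals. By Lemma~\ref{lem:cusp} we can choose $f$ such that $\varsigma_f$ has an atom. As $\vartheta<0$, the integrals in \eqref{eq:moments} tend to zero along the even $m$. Since $Q_m=B_m+q^{-1}Q_{m-2}$, so do the integrals of $Q_m$, and hence those of $Q_m-Q_{m-2}$. The spectrum of $\lambda_\fp$ lies in $[0,2]$, and $(Q_m-Q_{m-2})(2\cos x)=2\cos mx$ for $x\in[0,\frac\pi2]$. So the last integrals are the Fourier coefficients of the measure on the circle obtained by adding the images of $\varsigma_f$ under $2\cos x\mapsto e^{\pm2ix}$. By Wiener's lemma this measure has no atoms, which is a contradiction.
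\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that $\kappa>0$ and that $\mu_y^\alpha(f)-E_f\ll_fN(y)^{-\kappa}$ for all $f\in C_c^\infty(X)$ and all totally positive $y$. We have to show that $\kappa\le\kappa(\alpha)$. Implicit constants may now depend on $f$, $\alpha$ and $\kappa$.

If $N(t)\asymp N(y)^\alpha$, then $t=\eta b|y|^\alpha$ with $\eta\in\fo^\times$ and $b$ in a compact set, and $\mu_{y,t}(f)=\mu_y^\alpha(a(b)\cdot f)$. By (BS) the assumed bound extends to all such $t$. Using Proposition~\ref{prop:sym} if $\alpha>\frac12$, we obtain
\begin{equation}\label{eq:uniform}
\mu_{y,t}(f)-E_f\ll N(t)^{-\kappa/\beta}\qquad(y\text{ totally positive},\ N(t)\asymp N(y)^\beta).
\end{equation}
Define $\vartheta$ by $\kappa=1-(1+2\vartheta)\beta$.

If $\beta=\frac12$, then \eqref{eq:uniform} contains \eqref{eq:hyp}. Proposition~\ref{prop:heckeconverse} gives $\kappa\le\frac12-\theta$, which equals $\kappa(\frac12)$ because $\Theta\le1$. From now on let $\beta<\frac12$.

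Given $t$ with $N(t)\ge1$, choose $y=2^n$ with $N(y)^\beta\asymp N(t)$. Then \eqref{eq:moebius} has at most $2^d$ non-zero terms, and they satisfy $N(\fd)\asymp\phi(y)\asymp N(t)^{1/\beta}$. Since $1/\beta>2$, the bound \eqref{eq:rapid} shows that $\mu_{y,t}(f)-\nu_t(f)$ decays faster than any power of $N(t)$. Hence \eqref{eq:uniform} gives
\begin{equation}\label{eq:nu}
\nu_t(f)-E_f\ll N(t)^{-\kappa/\beta}\qquad(N(t)\ge1).
\end{equation}
By Proposition~\ref{prop:horoconverse}, $\kappa\le(2-\Theta)\beta$.

Next fix a generator $\varpi$ of a power of a prime $\fp$, and let $t=\varpi^n$ with $n$ large. By Bertrand's postulate there is a rational prime $p$ with $p^d\asymp N(t)^{1/\beta-2}$. For large $n$ it is unramified in $\field$ and coprime to $\fp$. The element $y=pt^2$ is totally positive, and $N(y)^\beta\asymp N(t)$. Now \eqref{eq:moebius} has at most $2^{d+1}$ non-zero terms, and $\phi(y)\asymp N(y)$. If such a term has $\fd$ not coprime to $p$, then $N(\fd)\ge pN(t)^2/N(\fp)$, and \eqref{eq:rapid} applies. The remaining terms are, up to a common factor, those of \eqref{eq:moebius} for the denominator $t^2$. Thus for every $k$,
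\[
\mu_{y,t}(f)-\nu_t(f)=\frac{\mob(p\fo)}{\phi(p)}\big(\mu_{t^2,t}(f)-\nu_t(f)\big)+O_{k,\varpi}(p^{-k}).
\]
Here $\mob(p\fo)=\pm1$ and $\phi(p)\le p^d$. Taking $k$ large and using \eqref{eq:uniform} and \eqref{eq:nu}, we find
\[
\mu_{t^2,t}(f)-E_f\ll_\varpi p^dN(t)^{-\kappa/\beta}\asymp N(t)^{(1-\kappa)/\beta-2}=N(t)^{-1+2\vartheta}.
\]
This is \eqref{eq:hyp}. So $\vartheta\ge\theta$ by Proposition~\ref{prop:heckeconverse}, that is, $\kappa\le1-(1+2\theta)\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(2)--(4)]
By Theorem~\ref{thm:main}, $\kappa(\alpha)$ is the supremum of the exponents which are valid for all $f\in C_c^\infty(X)$. The claims follow from $\Theta\ge\frac12$, $\theta\ge0$ and
\[
\kappa(\tfrac12)=\tfrac12-\theta,\qquad\kappa(\tfrac25)=\tfrac35-\tfrac25\max\{\Theta-\tfrac12,\,2\theta\}.\qedhere
\]
\end{proof}

\end{document}
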